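# Infinite Order Wronskians and the Limits of Multi-Soliton Solutions of the Good Boussinesq Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** All limits of regular $n$-soliton solutions of the good Boussinesq equation are determined, with no restriction on $n$ or on the phases. They form a one-parameter family of compact sets, each homeomorphic to an explicit convex set of measures on an interval. One measure suffices, although the third-order Lax operator has two independent coefficients. Every limit is given by a Wronskian of finite or infinite order, and the least order is the number of points in the support of the measure. Sharp bounds on the amplitude, the slope and the strip of analyticity are also obtained.

**Keywords**: good Boussinesq equation, Wronskian determinant solution, infinite-soliton limit, Lax pair, Marchenko parametrization

## 1 Introduction

Hirota's method [1] and the Wronskian technique [2] produce solutions with any finite number $n$ of solitons. They do not show what happens as $n\to\infty$. This question matters for soliton gases, which are built from such limits.

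For the KdV equation the answer is due to Lundina [3] and Marchenko [4]; see also [5, 6]. The multi-soliton potentials with spectrum in $[-R^2,\infty)$ have a compact closure. Its elements correspond bijectively to the functions

$$F(k)=k+\int\frac{d\sigma(\xi)}{\xi-k},\qquad \int\frac{d\sigma(\xi)}{R^2-\xi^2}\le1,$$

where $\sigma$ is a positive measure on $(-R,R)$. The function $F$ contains both Weyl functions of a self-adjoint Schrödinger operator, so it determines the potential by classical inverse spectral theory.

We consider the good Boussinesq equation

$$u_{tt}-u_{xx}+(u^2)_{xx}+\tfrac13u_{xxxx}=0.\tag{1.1}$$

It is solved by $u=q_{xx}$ whenever

$$q_{tt}-q_{xx}+q_{xx}^2+\tfrac13q_{xxxx}=0.\tag{1.2}$$

For $q=2\log\tau$, Eq. (1.2) is the bilinear equation $(D_t^2-D_x^2+\frac13D_x^4)\tau\cdot\tau=0$.

Dai and Qin [7] studied Eq. (1.1) with Bell polynomials. They wrote down its $n$-soliton solutions and derived the Wronskian condition $\varphi_t=-\varphi_{xx}$, $\varphi_{xxx}=\frac34\varphi_x$. This system has three independent solutions, so it gives Wronskians of order at most three. Wronskian conditions with a coefficient matrix of any finite order appear in Li et al. [8]. Resonance and collapse of solitons are studied in [9, 10, 11], and Huang, Kodama and Li [12] classified the regular solitons of finite order by non-crossing permutations.

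Less is known beyond finite order. Bonnemain and Doyon [13] treated the thermodynamic limit heuristically. The constructions in [14, 15] give large classes of solutions, including singular ones, but do not identify the limits of regular solitons. To our knowledge, Marchenko's theorem has had no counterpart for Eq. (1.1). The difficulty is that the Lax operator is not self-adjoint and has two independent coefficients, which a single function $F$ does not determine in general.

Our purpose is to prove such a counterpart. For $|\lambda|\le\frac14$, let $r_1\le r_2\le r_3$ be the roots of $k^3-\frac34k=\lambda$, and put

$$\mathcal M_\lambda=\Big\{\sigma\ge0\text{ on }(r_1,r_3):\ \int\frac{d\sigma(\xi)}{(\xi-r_1)(r_3-\xi)}\le1\Big\}.\tag{1.3}$$

Theorem 4.5 shows that each pair $(\lambda,\sigma)$ with $\sigma\in\mathcal M_\lambda$ determines exactly one limit of regular solitons, and that every limit arises in this way. The limit is a Fredholm determinant on $L^2(\sigma)$ obeying an operator form of the Wronskian condition.

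Section 2 collects facts about Wronskians and solitons. Section 3 proves estimates and identities that do not depend on $n$. Section 4 contains the main theorem and the sharp bounds, and Section 5 concludes.

## 2 Wronskians and Regular Solitons

Write $p(k)=k^3-\frac34k$, $E(k)=e^{kx+k^2t}$ and $\partial=\partial_x$. Since $p(\cos\theta)=\frac14\cos3\theta$, the preimage of $[-\frac14,\frac14]$ under $p$ is $[-1,1]$. For $|\mu|\le\frac14$ the roots of $p=\mu$ are

$$r_1(\mu)\le-\tfrac12\le r_2(\mu)\le\tfrac12\le r_3(\mu).$$

The outer roots increase with $\mu$ and the middle root decreases. For fixed $\lambda$ we write $r_l=r_l(\lambda)$ and $I=[r_1,r_3]$. Then

$$(r_3-r_1)^2=3-3r_2^2\le3,\qquad r_1^2+r_3^2\le\tfrac32.\tag{2.1}$$

**Definition 2.1.** A Wronskian solution of order $n$ is a Wronskian $\tau=W(\varphi_1,\dots,\varphi_n)\not\equiv0$, where the vector $\varphi$ satisfies

$$\varphi_t=\varphi_{xx},\qquad \varphi_{xxx}=\tfrac34\varphi_x+\Lambda\varphi\tag{2.2}$$

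with a constant matrix $\Lambda$. We identify $\tau$ with $Ce^{\alpha x+\beta t}\tau$.

The condition of [7] is the case $\Lambda=0$, after the symmetry $t\to-t$. To see that $\tau$ solves the bilinear equation, note that $e^{y\Lambda}\varphi(x+\frac34y,t)$ also satisfies $\varphi_y=\varphi_{xxx}$. By [2], its Wronskian $e^{y\operatorname{tr}\Lambda}\tau(x+\frac34y,t)$ solves the bilinear KP equation with operator $D_x^4+3D_t^2-4D_xD_y$. On this function $D_xD_y$ acts as $\frac34D_x^2$.

**Proposition 2.2.** *Define the monic polynomial $\Pi(k)=\Pi(x,t,k)$ by $W(\varphi,f)=W(\varphi)\,\Pi(\partial)f$, and put $\psi(k)=\Pi(k)E(k)$. Then*

$$\psi_{xxx}+A\psi_x+B\psi=p(k)\psi,\qquad A=\tfrac32u-\tfrac34,\quad B=\tfrac34(u_x+q_{xt}).\tag{2.3}$$

*Proof.* The operator $\Pi(\partial)p(\partial)$ annihilates every $\varphi_i$. Hence it equals $L\,\Pi(\partial)$ for a monic third-order operator $L$, and $L\psi=p(k)\psi$. With $\tau=W(\varphi)$, the rules for differentiating a Wronskian give

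$$\Pi=k^n-\frac{\tau_x}{\tau}k^{n-1}+\frac{\tau_{xx}-\tau_t}{2\tau}k^{n-2}-\cdots.$$

Comparing the coefficients of $k^{n+2},k^{n+1},k^n$ in $L\psi=p(k)\psi$ gives (2.3). ∎

The functions $F=\psi_x/\psi$ and $G=\psi_{xx}/\psi$ therefore satisfy

$$F_x=G-F^2,\qquad G_x=p(k)-AF-B-FG,\tag{2.4}$$

and hence

$$F_{xx}+3FF_x+F^3+AF+B=p(k).\tag{2.5}$$

Expand $F=k-\sum_{j\ge0}m_jk^{-j-1}$. The coefficient of $k^{1-j}$ in (2.5) expresses $m_j$ through $A$, $B$, the earlier $m_i$ and their derivatives. So all Laurent coefficients of $F$ and $G$ at infinity are universal differential polynomials in $A$ and $B$. In particular,

$$m_0=\tfrac12u,\qquad m_1=\tfrac14(q_{xt}-u_x).\tag{2.6}$$

**Definition 2.3.** Take $n\ge0$ real pairs $a_i<b_i$ with $p(a_i)=p(b_i)=\mu_i$, all $2n$ numbers being distinct, and take $c_i>0$. Put

$$\tau=\sum_{S\subset\{1,\dots,n\}}\ \prod_{i\in S}c_i\frac{E(b_i)}{E(a_i)}\prod_{\substack{i,j\in S\\ i<j}}C_{ij},\qquad C_{ij}=\frac{(a_i-a_j)(b_i-b_j)}{(a_i-b_j)(b_i-a_j)}.\tag{2.7}$$

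We call this a *regular $n$-soliton solution* if all $C_{ij}>0$. Equivalently, any two of the intervals $[a_i,b_i]$ are nested or disjoint.

Formula (2.7) is Hirota's solution with wave numbers $b_i-a_i$ and frequencies $b_i^2-a_i^2$. The condition on the intervals is the non-crossing condition of [12]. We always subtract an affine function from $q=2\log\tau$ so that $q=q_x=q_t=0$ at the origin. Let $\mathcal S_\lambda$ be the set of these $q$ for which all $a_i,b_i$ lie in $I$.

**Proposition 2.4.** *Every regular soliton solution belongs to some $\mathcal S_\lambda$.*

*Proof.* Let $a_i$ be the least endpoint and $b_j$ the greatest. If $a_i\ge-\frac12$, take $\lambda=\frac14$. If $b_j\le\frac12$, take $\lambda=-\frac14$.

Otherwise $a_i=r_1(\mu_i)$ and $b_j=r_3(\mu_j)$. If $\mu_i<\mu_j$, then $b_i\ge r_2(\mu_i)>r_2(\mu_j)\ge a_j$. This gives $a_i<a_j<b_i<b_j$, which is excluded. So $\mu_j\le\mu_i$, and any $\lambda\in[\mu_j,\mu_i]$ works. ∎

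Expansion into Vandermonde determinants shows that (2.7) is the Wronskian solution with

$$\varphi_i=E(a_i)+d_iE(b_i),\qquad c_i=d_i\prod_{j\ne i}\frac{b_i-a_j}{a_i-a_j}.\tag{2.8}$$

Let $\nu_i$ be the number of intervals strictly inside $[a_i,b_i]$. Then $c_i>0$ means $(-1)^{\nu_i}d_i>0$.

For real $(x,t)$, the terms of (2.7) divided by $\tau$ form a probability distribution on the subsets $S$. Denote its mean by $\mathbb E$. Put $(\kappa_i,\kappa_i')=(b_i,a_i)$ if $i\in S$, and $(\kappa_i,\kappa_i')=(a_i,b_i)$ otherwise. The same expansion gives

$$\Pi(k)=\mathbb E\prod_i(k-\kappa_i).\tag{2.9}$$

The set $\mathcal S_\lambda$ is invariant under changes of origin. It is also invariant under the reflection $q(x,t)\mapsto q(-x,-t)$. Indeed, replacing $S$ by its complement shows that reflection only changes $c_i$ into $(c_i\prod_{j\ne i}C_{ij})^{-1}$. A star will denote an object of the reflected solution, evaluated at $(-x,-t)$. Thus

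$$\Pi^*(k)=\mathbb E\prod_i(k-\kappa_i'),\qquad F^*=k-\Pi^*_x/\Pi^*.\tag{2.10}$$

## 3 Uniform Properties of the $n$-Soliton Solutions

Throughout this section $q\in\mathcal S_\lambda$.

### 3.1 Counting zeros

Call a polynomial $\Theta$ *admissible* at $(x,t)$ if

$$\Theta(a_i)E(a_i)+d_i\Theta(b_i)E(b_i)=0,\qquad i=1,\dots,n.\tag{3.1}$$

This says that $\Theta(\partial)\varphi$ vanishes at that point. Hence $\tau(x,t)=0$ if and only if a nonzero polynomial of degree less than $n$ is admissible there. The polynomial $\Pi$ is admissible everywhere. Differentiating (3.1) shows that $F\Pi=\psi_x/E$ and $G\Pi=\psi_{xx}/E$ are admissible too.

**Lemma 3.1.** *Let $f\not\equiv0$ be real and analytic on $I$, with $f(a_i)=-(-1)^{\nu_i}\rho_if(b_i)$ for some $\rho_i>0$, $i=1,\dots,n$. Then $f$ has at least $n$ zeros in $I$, counted with multiplicity.*

*Proof.* We show by induction on $\nu_i$ that $[a_i,b_i]$ contains at least $\nu_i+1$ zeros. The maximal intervals inside it are disjoint, and together they supply $\nu_i$ zeros in $(a_i,b_i)$. If $f(a_i)=0$, this is one more zero. Otherwise the number of zeros in $(a_i,b_i)$ has the parity of $\nu_i+1$, so again there is one more. Summing over the outermost intervals proves the lemma. ∎

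In particular, all zeros of $\Pi$ and $\Pi^*$ lie in $I$ for real $(x,t)$. This fact is known for regular KP solitons; see [16].

### 3.2 The measure of a soliton solution

**Proposition 3.2.** *At every real point there is a finitely supported $\sigma\in\mathcal M_\lambda$ such that*

$$F(k)=k+\int\frac{d\sigma(\xi)}{\xi-k}.\tag{3.2}$$

*Proof.* For real $c$, the real polynomial $(F-c)\Pi$ is admissible and has degree $n+1$. By Lemma 3.1 its zeros are all real, and at most one lies outside $I$. So $F$ has no pole and takes no real value in the upper half-plane. Since $F=k+O(1/k)$, it is a rational Herglotz function. Thus (3.2) holds with $\sigma\ge0$ supported in $I$.

If $F(r_1-0)>F(r_3+0)$, a value $c$ between them would be taken on both sides of $I$. Hence $F(r_1-0)\le F(r_3+0)$. Now let $\alpha\uparrow r_1$ and $\beta\downarrow r_3$ in

$$\frac{F(\beta)-F(\alpha)}{\beta-\alpha}=1+\int\frac{d\sigma(\xi)}{(\xi-\alpha)(\xi-\beta)}.\tag{3.3}$$

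This excludes atoms at the endpoints and gives the inequality in (1.3). ∎

The $m_j$ are the moments of $\sigma$. By (1.3), (2.1) and (2.6), we have $0\le u\le\frac32$.

### 3.3 Analyticity and compactness

**Proposition 3.3.** *Every regular soliton solution $q$ is holomorphic in*

$$\Omega=\{(x,t)\in\mathbb C^2:\ \sqrt3\,|\operatorname{Im}x|+\tfrac32|\operatorname{Im}t|<\pi\}.$$

*These functions are locally uniformly bounded in $\Omega$. The coefficients $A$ and $B$ are bounded on $\mathbb R^2$ by an absolute constant.*

*Proof.* Suppose that $\tau$ vanishes at a point of $\Omega$. Let $\Theta\ne0$ be admissible there, of degree less than $n$. Write $\Theta=\Theta_1\Theta_2$, where $\Theta_1$ is monic with only real zeros and $\Theta_2$ has no real zero. For real $k$ put

$$\beta(k)=k\operatorname{Im}x+k^2\operatorname{Im}t+\arg\Theta_2(k).$$

Each zero of $\Theta_2$ contributes at most $\pi$ to the variation of $\beta$. So (2.1) gives $\int_I|\beta'|<\pi+\pi\deg\Theta_2$.

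Multiply (3.1) by $e^{i\theta}$ and take real parts. This shows that Lemma 3.1 applies to $\Theta_1|\Theta_2|\cos(\theta+\beta)$ for almost every $\theta$. For almost every $\theta$ the zeros of the cosine factor in $I$ are simple, and their number averaged over $0<\theta<\pi$ is $\frac1\pi\int_I|\beta'|$. Therefore

$$n\le\deg\Theta_1+\frac1\pi\int_I|\beta'|<\deg\Theta+1\le n,$$

a contradiction. Since $\Omega$ is convex, $q$ is holomorphic there.

The coefficients in (2.7) are positive. Hence $q$ is convex on $\mathbb R^2$, and $\operatorname{Re}q(x,t)\le q(\operatorname{Re}x,\operatorname{Re}t)$ in $\Omega$. For real $x,t$ and complex $|z|\le1$, this and $u\le\frac32$ give

$$\operatorname{Re}\big[q(x+z,t)-q(x,t)-q_x(x,t)z\big]\le\tfrac34.$$

The Borel–Carathéodory inequality now bounds $u_x$ and $u_{xx}$ by absolute constants. Then (1.2) bounds $q_{tt}$, and convexity bounds $q_{xt}$. So $A$ and $B$ are bounded, and $\operatorname{Re}q\le C(|x|^2+|t|^2)$ in $\Omega$ with an absolute constant $C$. Together with $q(0,0)=0$, this gives local uniform bounds on $|q|$. ∎

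### 3.4 Three identities

Let $k_1,k_2,k_3$ be the roots of $p=\mu$ in any order, where $\mu\in\mathbb C\setminus[-\frac14,\frac14]$. They are distinct and lie outside $[-1,1]$. Put $Q(\xi,k)=\xi^2+\xi k+k^2-\frac34$, so that $(\xi-k_1)(\xi-k_2)=Q(\xi,k_3)$. Define

$$h(k)=1+\int\frac{d\sigma(\xi)}{Q(\xi,k)},\qquad g(k)=\frac{\Pi(k)\Pi^*(k)}{\prod_i(k-a_i)(k-b_i)}.$$

By (3.3),

$$F(k_2)-F(k_1)=(k_2-k_1)h(k_3).\tag{3.4}$$

The function $g$ is holomorphic and has no zeros in $\hat{\mathbb C}\setminus I$. We normalize $\log g(\infty)=0$.

**Proposition 3.4.** *At every real point,*

$$\frac{h(k_1)}{g(k_1)}=\frac{h(k_2)}{g(k_2)}=\frac{h(k_3)}{g(k_3)},\tag{3.5}$$

$$h^*(k_3)\,h(k_1)\,h(k_2)=\frac{h(k_3)}{g(k_3)},\tag{3.6}$$

$$G(k_2)-G(k_1)=-F^*(k_3)\big(F(k_2)-F(k_1)\big).\tag{3.7}$$

*Proof.* Let $z_i=-a_i-b_i$ be the third root of $p=\mu_i$, and put $Z(k)=\prod_i(k-z_i)$. We have

$$(k_1-\kappa_i)(k_2-\kappa_i)=Q(\kappa_i,k_3)=(k_3-\kappa_i')(k_3-z_i).$$

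Jacobi's identity for Wronskians and the Vandermonde expansion therefore give

$$W(\psi(k_1),\psi(k_2))=\frac{W(\varphi,E(k_1),E(k_2))}{W(\varphi)}=(k_2-k_1)E(k_1)E(k_2)\,Z(k_3)\,\Pi^*(k_3).\tag{3.8}$$

Since $k_1+k_2=-k_3$, the logarithmic $x$-derivative of (3.8) is (3.7). By (3.4), formula (3.8) and its reflected version also give

$$h(k_3)=\frac{Z(k_3)\Pi^*(k_3)}{\Pi(k_1)\Pi(k_2)},\qquad h^*(k_3)=\frac{Z(k_3)\Pi(k_3)}{\Pi^*(k_1)\Pi^*(k_2)}.$$

Finally,

$$Z(k_3)\prod_i(k_3-a_i)(k_3-b_i)=\prod_i(\mu-\mu_i)=Z(k_1)Z(k_2)Z(k_3).$$

Hence both sides of (3.6) equal $\prod_i(\mu-\mu_i)\big/\big(\Pi(k_1)\Pi(k_2)\Pi(k_3)\big)$. This expression is symmetric in the roots, which proves (3.5). ∎

## 4 Infinite Order Wronskian Determinant Solution

Let $\mathcal Q_\lambda$ be the set of locally uniform limits in $\Omega$ of sequences $q_j\in\mathcal S_{\lambda_j}$ with $\lambda_j\to\lambda$. By Proposition 3.3 and Montel's theorem, it is a compact set of solutions of (1.2). Give $\mathcal M_\lambda$ the weak topology, and put

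$$H=\{k:\operatorname{Re}k<r_1\}\cup\{k:\operatorname{Re}k>r_3\}.$$

From now on $\sigma,F,G,g,h$ and their starred versions are taken at $(x,t)=(0,0)$, unless stated otherwise. Four lemmas are needed.

**Lemma 4.1.** *Each $q\in\mathcal Q_\lambda$ has measures $\sigma,\sigma^*\in\mathcal M_\lambda$ with moments $m_j,m_j^*$, and they depend continuously on $q$. There are functions $G-k^2$ and $\log g$, holomorphic in $\hat{\mathbb C}\setminus I$, for which (3.5)–(3.7) hold. The function $G$ has the Laurent coefficients given in Section 2, and $\log g(\infty)=0$. The functions $F^*-k$, $G-k^2$ and $\operatorname{Im}\log g$ are bounded on $H$.*

*Proof.* We first prove bounds for $q\in\mathcal S_\lambda$ that do not depend on $q$ or $\lambda$.

*Bounds on $F$ and $F^*$.* For $k\in H$ and $\xi\in I$ we have $|\xi-k|\ge(\xi-r_1)(r_3-\xi)/(r_3-r_1)$. So at every real point

$$|F-k|\le\sqrt3\ \text{ on }H,\qquad |F-k|\le\frac{3}{4\operatorname{dist}(k,I)}\ \text{ off }I.$$

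The same holds for $F^*$.

*Bound on $G$.* Fix $k\notin I$ and let $K_j=\sup_x|\partial^jF(x,0,k)|$. These numbers are finite, by (2.9) and $|\Pi|\ge\operatorname{dist}(k,I)^n$. Landau's inequality and (2.5) give

$$K_1^2\le4K_0K_2,\qquad K_2\le3K_0K_1+K_0^3+CK_0+C+|p(k)|.$$

Thus $K_1$, and with it $G=F_x+F^2$, is bounded in terms of $K_0$ and $|k|$. Near infinity, $G-k^2$ is then bounded by the maximum principle.

*Bound on $g$.* Let $\sigma\in\mathcal M_\lambda$ and $r_1<\xi<r_3$. Since $Q(\xi,r_2)=(\xi-r_1)(\xi-r_3)<0$, the roots $s_\pm\in[-1,1]$ of $Q(\xi,\cdot)$ satisfy $s_-<r_2<s_+$. Hence $1/\big((k-r_2)Q(\xi,k)\big)$ has positive residues at $s_\pm$, and its three residues sum to zero. Moreover $h(r_2)\ge0$ by (1.3). It follows that

$$h(k)=(k-r_2)\int\frac{d\omega(s)}{k-s}$$

for a probability measure $\omega$ on $[-1,1]$. So $h\ne0$ and $|\arg h|<\pi$ outside $[-1,1]$, and likewise for $h^*$. By (3.6), $|\operatorname{Im}\log g|\le4\pi$ outside $[-1,1]$, and by continuity outside $I$.

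*Passage to the limit.* Let $q_j\to q$ and $\lambda_j\to\lambda$. The moments of $\sigma_j$ are differential polynomials in $q_j$, so $\sigma_j$ converges weakly to a measure $\sigma$. For the same reason $\sigma$ depends only on $q$, and does so continuously.

Write $\sigma_j=(\xi-r_1(\lambda_j))(r_3(\lambda_j)-\xi)\rho_j$, where $\rho_j$ has mass at most one. Taking a weak limit point of $\rho_j$ shows that $\sigma\in\mathcal M_\lambda$. The same applies to $\sigma^*$. Along a subsequence, $G_j-k^2$ and $\log g_j$ converge in $\hat{\mathbb C}\setminus I$ by Montel's theorem. The identities and bounds pass to the limit. ∎

**Lemma 4.2.** *Let $f$ be holomorphic in $\hat{\mathbb C}\setminus I$, with $f(\infty)=0$ and $\operatorname{Im}f$ bounded on $H$. Suppose that $f(k_1)=f(k_2)=f(k_3)$ for all $\mu\notin[-\frac14,\frac14]$. Then $f=0$.*

*Proof.* Outside $[-1,1]$ we have $f=f_0\circ p$, with $f_0$ holomorphic outside $[-\frac14,\frac14]$. For $\lambda<\mu\le\frac14$, the root $r_3(\mu)$ is simple and lies outside $I$. For $-\frac14\le\mu<\lambda$, the same is true of $r_1(\mu)$. The local inverses of $p$ at these roots continue $f_0$ to $\mathbb C\setminus\{\lambda\}$.

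For non-real $\mu$ and $r\in\{r_1,r_3\}$,

$$\sum_{l=1}^3\frac1{r-k_l}=\frac{p'(r)}{\lambda-\mu},\qquad p'(r)\ge0.$$

Take real parts. If $\operatorname{Re}\mu\ge\lambda$, some root has $\operatorname{Re}k_l\ge r_3$. If $\operatorname{Re}\mu\le\lambda$, some root has $\operatorname{Re}k_l\le r_1$. So one root always lies in $\overline H\setminus I$. Hence $\operatorname{Im}f_0$ is a bounded harmonic function on $\mathbb C\setminus\{\lambda\}$, and $f_0$ is constant. ∎

**Lemma 4.3.** *Two elements $q,\tilde q$ of $\mathcal Q_\lambda$ with the same measure $\sigma$ coincide.*

*Proof.* They share $F$ and $h$. We apply Lemma 4.2 three times, using the bounds of Lemma 4.1.

1. By (3.5), $g/\tilde g$ takes equal values at $k_1,k_2,k_3$. So does $\log g-\log\tilde g$, by continuation from $\mu=\infty$. Hence $g=\tilde g$.
2. Now (3.6) gives $h^*=\tilde h^*$. By the starred form of (3.4), $F^*-\tilde F^*$ takes equal values at the three roots. Hence $F^*=\tilde F^*$.
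3. By (3.7), $G-\tilde G$ takes equal values at the three roots. It vanishes at infinity, because $G=k^2-2m_0+O(1/k)$. Hence $G=\tilde G$.

Now regard $F$ and $G$ as formal Laurent series depending on $x$, at $t=0$. By (2.3) and (2.6),

$$A=3m_0-\tfrac34,\qquad B=3m_1+3m_{0,x},$$

and $-m_{0,x}$ is the coefficient of $k^{-1}$ in $G-F^2$. So (2.4) expresses the $x$-derivative of each coefficient of $F$ and $G$ as a polynomial in these coefficients. Therefore all $x$-derivatives of $A$ and $B$ at the origin are the same for $q$ and $\tilde q$.

By analyticity and the normalization, $q$ and $\tilde q$ have the same Cauchy data at $t=0$. Eq. (1.2) then gives them the same Taylor series. ∎

Call $\sigma=\sum_{j=1}^nw_j\delta_{\gamma_j}$, with $w_j>0$ and $\gamma_j\in(r_1,r_3)$, *generic* if:

- the numbers $p(\gamma_j)$ are distinct and different from $\lambda$ and $\pm\frac14$;
- the function (3.2) satisfies $F(r_l)<F(r_{l+1})$ whenever $r_l<r_{l+1}$, for $l=1,2$.

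Generic measures belong to $\mathcal M_\lambda$ by (3.3).

**Lemma 4.4.** *Generic measures are dense in $\mathcal M_\lambda$. Each is the measure of an $n$-soliton solution in $\mathcal S_\lambda$ for which $\Pi(0,0,k)=\Pi_0(k):=\prod_j(k-\gamma_j)$ and no $\gamma_j$ is an endpoint.*

*Proof.* Approximate $\sigma/((\xi-r_1)(r_3-\xi))$ by finitely supported measures of mass less than one, with atoms in general position. This gives $F(r_1)<F(r_3)$, which suffices when $|\lambda|=\frac14$. When $|\lambda|<\frac14$, choose $c\ne0$ with $F(r_1)<F(r_2)+c<F(r_3)$, and add the mass $\varepsilon c^2$ at $r_2+\varepsilon c$. This changes $F(r_2)$ by $c$, and changes $F(r_1)$ and $F(r_3)$ by $O(\varepsilon)$. Letting $\varepsilon\downarrow0$ proves density.

Let $\sigma$ be generic. Number its atoms in $(r_1,r_2)$, if there are any, so that $s_j=p(\gamma_j)$ satisfy $\lambda=s_0<s_1<\dots<s_m$. For $\lambda\le\mu<\frac14$ consider

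$$\chi(\mu)=1+\int\frac{d\sigma(\xi)}{(\xi-r_1(\mu))(\xi-r_2(\mu))}.$$

We have $\chi(\lambda)>0$. Also $\gamma_j\in(r_1(\mu),r_2(\mu))$ exactly when $\mu<s_j$. So $\chi(s_j-0)=-\infty$ and $\chi(s_j+0)=+\infty$ for $1\le j\le m$.

Choose a zero $\mu_i\in(s_{i-1},s_i)$ of $\chi$, and put $a_i=r_1(\mu_i)$, $b_i=r_2(\mu_i)$. Treat the atoms in $(r_2,r_3)$ symmetrically, using the pairs $(r_2(\mu),r_3(\mu))$ with $\mu<\lambda$. We obtain two disjoint chains of nested intervals. By (3.3), $F(a_i)=F(b_i)$, and $(a_i,b_i)$ contains exactly $\nu_i+1$ atoms. Hence

$$d_i=-\Pi_0(a_i)/\Pi_0(b_i)\tag{4.1}$$

has the sign $(-1)^{\nu_i}$, and (2.8) defines an element of $\mathcal S_\lambda$.

By construction, $\Pi_0$ and $F\Pi_0$ are admissible at the origin. No nonzero polynomial of degree less than $n$ is admissible there. Applying this to $\Pi-\Pi_0$ gives $\Pi=\Pi_0$. Applying it to $k\Pi+\Pi_x-F\Pi_0$ shows that the solution has the measure $\sigma$. ∎

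We can now state the Wronskian condition of infinite order. Given $\sigma$ and a bounded real function $v$, define operators on $L^2(\sigma)$ by

$$Xf=\xi f,\qquad Pf=\Big(\int f\,d\sigma\Big)1,\qquad Nf=\Big(\int f\,d\sigma\Big)v,\qquad \Lambda=p(X)+PX+N.$$

Let $\Phi(x,t)$ be the operator solution of

$$\Phi_t=\Phi_{xx},\qquad\Phi_{xxx}=\tfrac34\Phi_x+\Lambda\Phi,\qquad(\Phi,\Phi_x,\Phi_{xx})\big|_{(0,0)}=(\mathrm{Id},X,X^2+P).\tag{4.2}$$

The column $(\Phi,\Phi_x,\Phi_{xx})$ is obtained by applying $e^{xM+tM^2}$ to its initial value. Here $M$ is the block companion matrix with last row $(\Lambda,\frac34,0)$.

**Theorem 4.5.** *Let $|\lambda|\le\frac14$.*

*(i) The set $\mathcal Q_\lambda$ is the closure of $\mathcal S_\lambda$, and $q\mapsto\sigma$ is a homeomorphism of $\mathcal Q_\lambda$ onto $\mathcal M_\lambda$. Denote its inverse by $\sigma\mapsto q_{\lambda,\sigma}$. A function $u$ on $\mathbb R^2$ is a pointwise limit of a sequence of regular soliton solutions of (1.1) if and only if $u=\partial_x^2q_{\lambda,\sigma}$ for some $\lambda$ and some $\sigma\in\mathcal M_\lambda$.*

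*(ii) The pair $(\lambda,\sigma)$ determines a real $v\in L^\infty(\sigma)$ with $|v|\le1$ such that*

$$q_{\lambda,\sigma}=2\log\det\big(\Phi(x,t)\,e^{-xX-tX^2}\big)-2\sigma(I)\,t.\tag{4.3}$$

*This Fredholm determinant is entire in $(x,t)$ and has no zero in $\Omega$.*

*(iii) The solution $q_{\lambda,\sigma}$ is a Wronskian solution of finite order if and only if $\sigma$ has finite support. Its least order is the number of atoms of $\sigma$.*

*Proof.* (i) The map is continuous by Lemma 4.1 and injective by Lemma 4.3. By Lemma 4.4, the image of the compact set $\overline{\mathcal S_\lambda}\subset\mathcal Q_\lambda$ is dense in $\mathcal M_\lambda$, so it is all of $\mathcal M_\lambda$. Injectivity now gives $\mathcal Q_\lambda=\overline{\mathcal S_\lambda}$, and compactness gives continuity of the inverse. By Propositions 2.4 and 3.3, every sequence of regular soliton solutions has a subsequence converging to an element of some $\mathcal Q_\lambda$. This proves the last assertion.

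(ii) First let $\sigma$ be generic. Since $\Pi_0$ has simple zeros, we can define $v$ by

$$G(k)=k^2-2m_0+\int\frac{v(\xi)\,d\sigma(\xi)}{\xi-k}.\tag{4.4}$$

In (3.7) let $k_1\to\gamma_j$, and let $k_3$ tend to the root $\hat\gamma_j\in[-1,1]\setminus I$ of $p=p(\gamma_j)$. The remaining root is not an atom, so $v(\gamma_j)=-F^*(\hat\gamma_j)$. The function $F^*$ increases on $[-1,r_1]$ and on $[r_3,1]$, and

$$-1\le F^*(-1)\le F^*(r_1)\le F^*(r_3)\le F^*(1)\le1.$$

Hence $|v|\le1$.

Put $f_i(\xi)=1/((\xi-a_i)(\xi-b_i))$. Admissibility gives $F(a_i)=F(b_i)$ and $G(a_i)=G(b_i)$. These equalities mean

$$\int f_i\,d\sigma=-1,\qquad\int vf_i\,d\sigma=z_i.\tag{4.5}$$

Since $(p(\xi)-\mu_i)f_i=\xi-z_i$, it follows that $\Lambda^Tf_i=\mu_if_i$, where $T$ denotes the adjoint in real $L^2(\sigma)$. Thus $y_i=\Phi^Tf_i$ solves $y_t=y_{xx}$ and $p(\partial)y=\mu_iy$, with initial values $f_i,\ \xi f_i,\ \xi^2f_i-1$. Therefore

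$$y_i(\xi)=\frac1{b_i-a_i}\Big(\frac{E(b_i)}{\xi-b_i}-\frac{E(a_i)}{\xi-a_i}\Big).$$

The polynomials $\Theta_j=\Pi_0(k)/(\gamma_j-k)$ form a basis of the polynomials of degree less than $n$. By (4.1),

$$\Theta_j(\partial)\varphi_i=(a_i-b_i)\Pi_0(a_i)\,y_i(\gamma_j).$$

So $W(\varphi)$ is a constant multiple of $\det(y_i(\gamma_j))=\det\Phi\cdot\det(f_i(\gamma_j))$. This proves (4.3) up to an affine function. Since $\operatorname{tr}P=\sigma(I)$, both sides vanish at the origin together with their first derivatives. Hence they are equal.

For general $\sigma$, take generic $\sigma_j\to\sigma$. By (i), $q_{\lambda,\sigma_j}\to q_{\lambda,\sigma}$, so the Laurent coefficients in (4.4) converge. Hence $v_j\sigma_j$ has a weak limit, which depends only on $(\lambda,\sigma)$. Since $\sigma_j\pm v_j\sigma_j\ge0$, the limit is $v\sigma$ with $|v|\le1$, and (4.4) remains valid.

If $P$ and $N$ are replaced by zero, the solution of (4.2) is $e^{xX+tX^2}$. Both operators have rank at most one. By Duhamel's formula, $\Phi e^{-xX-tX^2}-\mathrm{Id}$ is therefore an entire function with values in the trace class.

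Its Taylor coefficients are universal combinations of words in $X,P,N$, each word containing $P$ or $N$. The trace of such a word is a product of moments of $\sigma$ and $v\sigma$. So the Taylor coefficients of the right side of (4.3) are universal polynomials in these moments. Thus (4.3) passes to the limit near the origin, and it holds in $\Omega$ by analyticity.

(iii) The case $\sigma=0$ is $q=0$. Let $\sigma=\sum_{j=1}^nw_j\delta_{\gamma_j}$ with $n\ge1$. The operator $\Phi_x-\Phi X$ solves the equations in (4.2) with initial values $0,P,N$. Hence $\Phi_xf=\Phi Xf$ whenever $\int f\,d\sigma=0$.

Choose $f(\gamma_j)=1/\big(w_j\prod_{l\ne j}(\gamma_j-\gamma_l)\big)$. Then $\int\xi^lf\,d\sigma=0$ for $l\le n-2$, and $f,Xf,\dots,X^{n-1}f$ is a basis. The vector $\varphi=\Phi f$ satisfies (2.2), and $\partial^l\varphi=\Phi X^lf$ for $l\le n-1$. So $W(\varphi)$ is a nonzero constant multiple of $\det\Phi$, and $q_{\lambda,\sigma}$ is a Wronskian solution of order $n$.

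Conversely, suppose that $q_{\lambda,\sigma}$ is a Wronskian solution of order $n$. Proposition 2.2 gives a rational $F$ with at most $n$ poles, and its Laurent coefficients are the $m_j$ of $q_{\lambda,\sigma}$. So $\sigma$ has at most $n$ atoms. ∎

Theorem 4.5 turns inequalities for measures into inequalities for solutions, and it identifies the cases of equality.

**Corollary 4.6.** *Let $q\in\mathcal Q_\lambda$ and $q\ne0$. Then on $\mathbb R^2$*

$$u>0,\qquad |q_{xt}|\le u,\qquad u_x^2\le u^2\big((r_3-r_1)^2-2u\big).\tag{4.6}$$

*Equality holds at some point in the last inequality only for the single soliton with $(a,b)=(r_1,r_3)$. In particular $u\le\frac32$, and the value $\frac32$ is attained only by*

$$u=\tfrac32\operatorname{sech}^2\tfrac{\sqrt3}{2}(x-x_0).\tag{4.7}$$

*For real $t$, the function $u$ is holomorphic in $|\operatorname{Im}x|<\pi/\sqrt3$. No wider strip works for all these solutions.*

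*Proof.* By translation invariance it suffices to work at the origin. There $u=2m_0>0$, because $\sigma=0$ would force $q=0$. Comparing the coefficients of $k^{-1}$ in (4.4) and in $G=F_x+F^2$ gives $q_{xt}=2\int v\,d\sigma$. Hence $|q_{xt}|\le u$.

Let $\bar\xi=m_1/m_0$. The integrand in (1.3) is strictly convex, so Jensen's inequality gives $m_0\le(\bar\xi-r_1)(r_3-\bar\xi)$. Equivalently,

$$\Big|\bar\xi-\frac{r_1+r_3}2\Big|\le\frac12\sqrt{(r_3-r_1)^2-2u}.$$

The same holds for $\bar\xi^*$. By (2.6), $\bar\xi^*-\bar\xi=u_x/u$, and (4.6) follows.

Equality forces $\sigma=(\gamma-r_1)(r_3-\gamma)\delta_\gamma$ for some $\gamma$. This is the measure of a translate of the soliton with pair $(r_1,r_3)$, so $q$ is that soliton by Theorem 4.5(i). If $u=\frac32$ somewhere, then $r_2=0$ by (2.1), which gives (4.7). The strip comes from Proposition 3.3, and (4.7) has poles at $x_0\pm i\pi/\sqrt3$. ∎

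As an example, take one atom, $\sigma=w\delta_\gamma$ with $0<w\le(\gamma-r_1)(r_3-\gamma)$. If $w\le(\gamma-r_1)(r_2-\gamma)$ or $w\le(\gamma-r_2)(r_3-\gamma)$, the solution is a single soliton with $(\gamma-a)(b-\gamma)=w$.

Otherwise it is $\tau=\sum_l\theta_lE(r_l)$, where $(\theta_l)$ is the probability distribution on $r_1,r_2,r_3$ with mean $\gamma$ and variance $w$. For $\theta_2>0$ this is the merging soliton of [11], a limit of two-soliton solutions with $C_{12}\to\infty$. For $\lambda=0$ it is the first-order Wronskian of [7], up to time reversal.

## 5 Concluding Remarks

The Wronskian solutions of Eq. (1.1) have been extended to infinite order, and the resulting family is exactly the closure of the regular $n$-soliton solutions. No summability or separation of the soliton parameters is assumed. For generic measures, Lemma 4.4 and the linear system (4.5) give all the data by finite algebra. For other measures the function $v$ is obtained as a limit, and we have not given a closed formula for it. The parametrization is one-to-one for fixed $\lambda$, but the sets $\mathcal Q_\lambda$ overlap.

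The use of $F$ and the shape of (1.3) are modelled on Marchenko's theorem [4, 5]. The rank-one structure of (4.2) is in the spirit of his operator method [17]. The step specific to the third-order problem is Lemma 4.3, where the identities (3.5)–(3.7) take the place of self-adjoint inverse spectral theory. We do not know whether one measure still suffices for the Gelfand–Dickey reductions of order four and higher.
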